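\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd,mathrsfs}
\usepackage{hyperref}

\newcommand{\bg}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\sR}{\mathscr R}
\newcommand{\sO}{\mathscr O}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\dbs}{D^{b}(S_{\et})}
\newcommand{\pid}{\pi_{1}^{D}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\isoto}{\overset{\sim}{\to}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\UPic}{UPic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title[A short computation of the units-Picard complex]{A short computation of the units-Picard complex of a reductive group scheme}
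\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G35, 14L15; Secondary 14C22}
\keywords{Reductive group schemes, units, Picard groups, torsors under tori, big cell}

\begin{abstract}
Let $G$ be a reductive group scheme over a locally noetherian regular scheme $S$. Gonz\'alez-Avil\'es proved that the units-Picard complex of $G$ is functorially isomorphic to its dual algebraic fundamental complex. We give a short proof, which consists in pushing a two-term resolution of $\bg_{m,G}$ forward to $S$. We also show that ``regular'' can be weakened to ``seminormal'', and no further.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\to S$ be a morphism of schemes. The relative units and the relative Picard functor of $f$ are combined in a single object of the bounded derived category $\dbs$ of abelian \'etale sheaves on $S$, namely the \emph{units-Picard complex}
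\[
\UPic_{X/S}=\mathrm{Cone}\big(\bg_{m,S}\to\tau_{\leq 1}\RR f_{*}\bg_{m,X}\big)[1].
\]
A reductive $S$-group scheme $G$ has a second invariant in $\dbs$, which is defined by group theory. Write $G=H/T$, where $H$ is reductive with simply connected derived group and $T$ is a central torus in $H$. Restriction of characters gives a complex $H^{*}\to T^{*}$ in degrees $-1$ and $0$. This is the \emph{dual algebraic fundamental complex} $\pid(G)$.

Borovoi and van Hamel \cite[Theorem 1]{bvh1} showed that the two invariants agree over a field of characteristic zero. Gonz\'alez-Avil\'es \cite[Theorem 1.1]{ga} extended their result as follows, and our purpose is to give a short proof of his theorem.

\begin{theorem}\label{intro}{\rm (=Theorem \ref{main})}
For reductive group schemes $G$ over a locally noetherian regular scheme $S$, there are isomorphisms
\[
\UPic_{G/S}\isoto\pid(G)
\]
in $\dbs$, functorial in $G$.
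\end{theorem}

The proof in \cite{ga} first derives a units-Picard-Brauer sequence for torsors from additivity theorems, a simplicial lemma and the \v{C}ech spectral sequence. It then computes $\Pic_{G/S}$, obtains a comparison map by completing a morphism of triangles, and shows by a counting argument that this map is invertible. Functoriality requires a further argument.

None of these steps is needed here. Write $f$ and $h$ for the structural morphisms of $G$ and $H$. The $T$-torsor $p\colon H\to G$ provides a resolution
\begin{equation}\label{res0}
1\to\bg_{m,G}\to p_{*}\bg_{m,H}\to T_{G}^{*}\to 1.
\end{equation}
The divisor sequence of the big cell of $H$ shows that $R^{1}h_{*}\bg_{m,H}=0$ and $h_{*}\bg_{m,H}=\bg_{m,S}\oplus H^{*}$. By the first equality, $\tau_{\leq1}\RR f_{*}\bg_{m,G}$ is obtained by applying $f_{*}$ to the resolution term by term. By the second, the result is $\bg_{m,S}\oplus\pid(G)[-1]$. Functoriality holds because \eqref{res0} is compatible with pullback of functions. Besides generalities on divisors and \'etale sheaves, the proof uses only the structure theory of split reductive groups. From \cite{ga} we take only definitions.

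The closest earlier argument is the second proof of Borovoi and van Hamel \cite{bvh2}, over a field of characteristic zero. They express the complex of a homogeneous space through the characters of the acting group and of a stabilizer, and deduce the case of a group. We follow them in treating $G$ as a homogeneous space of $H$, but \eqref{res0} replaces their theory of equivariant Picard complexes. See \cite[Appendix B]{ct} for a related comparison by means of flasque resolutions. The sequence \eqref{res0} is due to Colliot-Th\'el\`ene and Sansuc \cite[\S1.4]{cts}, and its cohomology sequence over a field appears in the work of Harari and Skorobogatov \cite[Proposition 2.5]{hs}. Over a field, the description of the units of $H$ is due to Rosenlicht \cite{ros}, and the use of the Bruhat decomposition to compute Picard groups is classical (see \cite{pop,iv,tan}). We prove what we need of these results directly over $S$.

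The method also determines the locally noetherian bases over which the theorem holds: they are those whose strict local rings are seminormal (Proposition \ref{semi}). This complement is not used in the proof of Theorem \ref{intro}.

\section{Preliminaries}

\subsection{Generalities}
Sheaves are abelian sheaves on small \'etale sites. For an $S$-group scheme $G$, we let $G^{*}$ denote the sheaf of homomorphisms $G\to\bg_{m,S}$. Reductive group schemes are smooth and affine, with connected reductive geometric fibers.

\begin{lemma}\label{laurent}
Let $A$ be a reduced ring and let $u$ be a unit of the ring
\begin{equation}\label{ring}
A[x_{1},\dots,x_{r},t_{1}^{\pm1},\dots,t_{n}^{\pm1}].
\end{equation}
Then $\Spec A$ is a disjoint union of open sets over each of which $u=a\,t^{\nu}$, with $a$ a unit on that open set and $\nu\in\Z^{n}$.
\end{lemma}

\begin{proof}
If $A$ is a field, compare highest and lowest degrees in each variable. Hence, in general, exactly one coefficient of $u$ is nonzero at any given point of $\Spec A$, and it is the coefficient of some $t^{\nu}$. The nonvanishing loci of the coefficients therefore partition $\Spec A$. On each of them the other coefficients vanish at every point, so they are zero.
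\end{proof}

\subsection{The units-Picard complex}
For $f\colon X\to S$, let $f^{\natural}\colon\bg_{m,S}\to\tau_{\leq1}\RR f_{*}\bg_{m,X}$ be the unique morphism in $\dbs$ that is given on $H^{0}$ by pullback of functions. The definition of $\UPic_{X/S}$ in \cite[\S2.3]{ga} provides a distinguished triangle
\begin{equation}\label{tri}
\bg_{m,S}\xrightarrow{f^{\natural}}\tau_{\leq1}\RR f_{*}\bg_{m,X}\xrightarrow{c_{X}}\UPic_{X/S}[-1]\to\bg_{m,S}[1].
\end{equation}
Let $\varphi\colon X'\to X$ be a morphism and put $f'=f\circ\varphi$. The map $\bg_{m,X}\to\varphi_{*}\bg_{m,X'}$ induces $\varphi^{*}\colon\tau_{\leq1}\RR f_{*}\bg_{m,X}\to\tau_{\leq1}\RR f'_{*}\bg_{m,X'}$, and $\UPic(\varphi)$ is obtained by passing to cones. Thus
\begin{equation}\label{cnat}
\UPic(\varphi)[-1]\circ c_{X}=c_{X'}\circ\varphi^{*}.
\end{equation}

\subsection{The dual algebraic fundamental complex}\label{defpi}
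We recall the definitions of \cite[\S4]{ga}. Let $G$ be a reductive $S$-group scheme. A central extension
\[
\sR\colon\quad 1\to T\xrightarrow{j}H\xrightarrow{p}G\to1
\]
is a \emph{$t$-resolution} if $T$ is a torus, $H$ is reductive and $H^{\der}$ is simply connected. Put
\[
\pid(\sR)=(H^{*}\to T^{*}),\qquad \chi\mapsto\chi\circ j,
\]
in degrees $-1$ and $0$. (In \cite{ga} the first term is written as the character sheaf of the torus $H^{\tor}=H/H^{\der}$, which is the same thing.) A \emph{morphism $\sR'\to\sR$ over} a homomorphism $\varphi\colon G'\to G$ is a commutative diagram of homomorphisms
\begin{equation}\label{mor}
\begin{CD}
1@>>>T'@>>>H'@>>>G'@>>>1\\
@. @VV{\gamma}V @VV{\delta}V @VV{\varphi}V @.\\
1@>>>T@>>>H@>>>G@>>>1.
\end{CD}
\end{equation}
It induces $(\delta^{*},\gamma^{*})\colon\pid(\sR)\to\pid(\sR')$. Every $G$ has a $t$-resolution, any two are dominated by a third (their fiber product over $G$), and every $\varphi$ fits into a diagram \eqref{mor}; see \cite[\S2 and Lemma 3.3]{bga}. The object $\pid(G)$ is defined by identifying the complexes $\pid(\sR)$ along the maps induced by morphisms over $1_{G}$, and $\pid(\varphi)$ is the map induced by \eqref{mor}. Theorem \ref{main} will show again, for our $S$, that these definitions are consistent.

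\section{The resolution attached to a torsor}

Let $f\colon X\to S$ be a morphism with $X$ reduced, let $T$ be an $S$-torus and let $p\colon Y\to X$ be a right $T_{X}$-torsor. Put $h=f\circ p$.

\begin{lemma}\label{cts}{\rm (Cf. \cite[\S1.4]{cts})}
There is an exact sequence of sheaves on $X$
\[
1\to\bg_{m,X}\xrightarrow{p^{*}}p_{*}\bg_{m,Y}\xrightarrow{\wt}T_{X}^{*}\to1,
\]
where $\wt(u)$ is the unique character such that
\begin{equation}\label{wt}
u(yt^{-1})=\wt(u)(t)\cdot u(y)
\end{equation}
on scheme-valued points.
\end{lemma}

\begin{proof}
Since $p$ has sections \'etale locally, at most one character satisfies \eqref{wt}. The existence of $\wt$ and the exactness are therefore \'etale local on $X$. So we may take $X=\Spec A$ with $A$ reduced, and $Y=T_{X}=\bg_{m,X}^{n}$. By Lemma \ref{laurent}, a section of $p_{*}\bg_{m,Y}$ is locally the product of a unit on the base and a character $\chi$. Such a product satisfies \eqref{wt} with $\wt(u)=\chi^{-1}$, and the lemma follows.
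\end{proof}

\begin{proposition}\label{push}
Assume that $f$ has a section and geometrically connected fibers, and that $R^{1}h_{*}\bg_{m,Y}=0$.
\begin{enumerate}
\item[(i)] There is a canonical isomorphism in $\dbs$
\[
\kappa\colon\big(h_{*}\bg_{m,Y}\xrightarrow{\wt}T^{*}\big)\isoto\tau_{\leq1}\RR f_{*}\bg_{m,X},
\]
where the source lies in degrees $0$ and $1$. The inverse of $H^{0}(\kappa)$ is $p^{*}$.
\item[(ii)] Let $(X',Y',T')$ satisfy the same hypotheses. Let $\varphi\colon X'\to X$ and $\delta\colon Y'\to Y$ be $S$-morphisms and $\gamma\colon T'\to T$ a homomorphism, with $p\circ\delta=\varphi\circ p'$ and $\delta(yt)=\delta(y)\gamma(t)$. Then $\varphi^{*}\circ\kappa=\kappa'\circ(\delta^{*},\gamma^{*})$.
\end{enumerate}
\end{proposition}

\begin{proof}
First, $T^{*}\to f_{*}T_{X}^{*}$ is an isomorphism. Indeed, we may assume that $T=\bg_{m,S}^{n}$. For $S'$ \'etale over $S$, a locally constant function $X_{S'}\to\Z^{n}$ is constant on the fibers over $S'$, so it is the pullback of its restriction to the section.

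Hence the source of $\kappa$ is $f_{*}E$, where $E=(p_{*}\bg_{m,Y}\to T_{X}^{*})$ is the resolution of $\bg_{m,X}$ given by Lemma \ref{cts}. As $f_{*}E$ lies in degrees $0$ and $1$, the canonical morphism
\[
f_{*}E\to\RR f_{*}E\xleftarrow{\sim}\RR f_{*}\bg_{m,X}
\]
factors uniquely through $\tau_{\leq1}\RR f_{*}\bg_{m,X}$. This defines $\kappa$. The cohomology sequence of Lemma \ref{cts} shows that $H^{0}(\kappa)$ is inverse to $p^{*}$ and that
\[
0\to H^{1}(f_{*}E)\xrightarrow{H^{1}(\kappa)}R^{1}f_{*}\bg_{m,X}\to R^{1}f_{*}(p_{*}\bg_{m,Y})
\]
is exact, $H^{1}(\kappa)$ being the connecting map up to sign. By the Leray spectral sequence, the last term embeds in $R^{1}h_{*}\bg_{m,Y}=0$. This proves (i).

In (ii), formula \eqref{wt} gives $\wt(u\circ\delta)=\wt(u)\circ\gamma$. So pullback is a morphism of complexes $E\to\varphi_{*}E'$ extending $\bg_{m,X}\to\varphi_{*}\bg_{m,X'}$. It yields a commutative diagram
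\[
\begin{CD}
f_{*}E@>>>\RR f_{*}E@<{\sim}<<\RR f_{*}\bg_{m,X}\\
@VVV @VVV @VVV\\
f'_{*}E'@>>>\RR f'_{*}E'@<{\sim}<<\RR f'_{*}\bg_{m,X'},
\end{CD}
\]
to which we apply $\tau_{\leq1}$.
\end{proof}

\section{Reductive group schemes}

\subsection{The big cell}\label{cell}
Let $A$ be a strictly henselian local ring and let $H$ be a reductive $A$-group scheme with $H^{\der}$ simply connected. Then $H$ is split. Choose a split maximal torus $M$ and a set $\Delta$ of simple roots. We use the following standard facts \cite[XX, \S5, and XXII, \S\S2, 4.1, 4.3, 5.5--5.7, 6.2]{sga3}.

\begin{enumerate}
\item[(a)] The positive (respectively, negative) root groups $U_{\beta}\simeq\bg_{a}$ generate a subgroup $U^{+}$ (respectively, $U^{-}$) of $H^{\der}$ which, as a scheme, is their product in any order. Multiplication identifies $U^{-}\times M\times U^{+}$ with an open subscheme $\Omega$ of $H$. Thus $\sO(\Omega)$ is a ring of the form \eqref{ring}, whose monomials $t^{\nu}$ are the functions
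\[
e_{\lambda}(vmz)=\lambda(m)\qquad(v\in U^{-},\ m\in M,\ z\in U^{+}),
\]
for $\lambda\in M^{*}(A)$.

\item[(b)] For $\alpha\in\Delta$ there is a homomorphism $\mathrm{SL}_{2}\to H$ which sends
\[
\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad
\begin{pmatrix}x&0\\0&x^{-1}\end{pmatrix},\quad
\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\]
to $\xi_{\alpha}(x)$, $\xi_{-\alpha}(x)$, $\alpha^{\vee}(x)$, $n_{\alpha}$, where $\xi_{\pm\alpha}\colon\bg_{a}\isoto U_{\pm\alpha}$ and $n_{\alpha}$ represents the reflection in $\alpha$. The element $n_{\alpha}$ normalizes the product $V_{\alpha}$ of the negative root groups other than $U_{-\alpha}$.

\item[(c)] Every geometric fiber of $H$ is the disjoint union of the Bruhat cells $U^{-}wMU^{+}$, with $w$ in the Weyl group. The codimension of such a cell is the length of $w$.

\item[(d)] Since $H^{\der}$ is simply connected, the simple coroots identify $\bg_{m}^{\Delta}$ with $M\cap H^{\der}$. The quotient of $M$ by this subtorus is $H^{\tor}$. Dually, there is an exact sequence
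\begin{equation}\label{sc}
0\to H^{*}(A)\to M^{*}(A)\xrightarrow{\lambda\mapsto(\langle\lambda,\alpha^{\vee}\rangle)_{\alpha}}\Z^{\Delta}\to0.
\end{equation}
\end{enumerate}

For $\alpha\in\Delta$, put $\Omega_{\alpha}=n_{\alpha}\Omega$. By (a), a point of $\Omega_{\alpha}$ is uniquely of the form
\[
y=n_{\alpha}\,v\,\xi_{-\alpha}(x)\,m\,z\qquad(v\in V_{\alpha},\ x\in\bg_{a},\ m\in M,\ z\in U^{+}).
\]
Let $D_{\alpha}\subset\Omega_{\alpha}$ be the subscheme $x=0$, and let $\Omega'=\Omega\cup\bigcup_{\alpha\in\Delta}\Omega_{\alpha}$.

\begin{lemma}\label{chart}
The intersection $\Omega\cap\Omega_{\alpha}$ equals $\Omega_{\alpha}\smallsetminus D_{\alpha}$, and on it
\begin{equation}\label{order}
e_{\lambda}(y)=x^{\langle\lambda,\alpha^{\vee}\rangle}\lambda(m).
\end{equation}
The $D_{\alpha}$ are pairwise disjoint, and $H\smallsetminus\Omega'$ has codimension at least $2$ in every fiber of $H$.
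\end{lemma}

\begin{proof}
Write $y=v'\,n_{\alpha}\xi_{-\alpha}(x)\,mz$ with $v'=n_{\alpha}vn_{\alpha}^{-1}\in V_{\alpha}$. If $x$ is invertible, the identity
\[
\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\begin{pmatrix}1&0\\x&1\end{pmatrix}
=
\begin{pmatrix}1&0\\-x^{-1}&1\end{pmatrix}
\begin{pmatrix}x&0\\0&x^{-1}\end{pmatrix}
\begin{pmatrix}1&x^{-1}\\0&1\end{pmatrix}
\]
shows that $y\in U^{-}\,\alpha^{\vee}(x)m\,U^{+}\subset\Omega$, which gives \eqref{order}. On the other hand, a geometric fiber of $D_{\alpha}$ is $V_{\alpha}n_{\alpha}MU^{+}$. This is the Bruhat cell $U^{-}n_{\alpha}MU^{+}$, because $U_{-\alpha}n_{\alpha}=n_{\alpha}U_{\alpha}$. The remaining assertions now follow from (c).
\end{proof}

\begin{proposition}\label{simply}
Let $S$ be a locally noetherian regular scheme and let $h\colon H\to S$ be a reductive group scheme with $H^{\der}$ simply connected. Then $R^{1}h_{*}\bg_{m,H}=0$, and $(a,\chi)\mapsto a\chi$ is an isomorphism
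\[
\bg_{m,S}\oplus H^{*}\isoto h_{*}\bg_{m,H}.
\]
\end{proposition}

\begin{proof}
Since $h$ is affine and of finite presentation, the stalks of these sheaves are computed over the strict local rings of $S$. So let $S=\Spec A$ with $A$ regular and strictly henselian. We must show that $\Pic H=0$ and $\sO(H)^{\times}=A^{\times}\times H^{*}(A)$.

The scheme $H$ is regular and integral. A point of codimension $1$ in $H$ has codimension at most $1$ in its fiber, so it lies in $\Omega'$. By Lemma \ref{chart}, the prime divisors of $H$ that miss $\Omega$ are therefore the closures of the $D_{\alpha}$, and these are distinct. Taking orders along them gives an exact sequence
\[
1\to\sO(H)^{\times}\to\sO(\Omega)^{\times}\xrightarrow{\ord}\Z^{\Delta}\to\Pic H\to\Pic\Omega.
\]
The ring $A$ is factorial, hence so is $\sO(\Omega)$, and $\Pic\Omega=0$. By Lemma \ref{laurent}, a unit on $\Omega$ is uniquely of the form $ae_{\lambda}$ with $a\in A^{\times}$ and $\lambda\in M^{*}(A)$. By \eqref{order},
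\[
\ord(ae_{\lambda})=(\langle\lambda,\alpha^{\vee}\rangle)_{\alpha\in\Delta}.
\]
Now \eqref{sc} shows that $\ord$ is surjective, whence $\Pic H=0$. It also shows that $ae_{\lambda}$ lies in the kernel exactly when $\lambda$ is the restriction of a (unique) character $\chi$ of $H$. In that case $e_{\lambda}=\chi|_{\Omega}$, because $\chi$ is trivial on $U^{\pm}$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $S$ be a locally noetherian regular scheme. Every $t$-resolution $\sR$ of a reductive $S$-group scheme $G$ determines an isomorphism
\[
\theta_{\sR}\colon\pid(\sR)\isoto\UPic_{G/S}
\]
in $\dbs$, and for every morphism \eqref{mor} of $t$-resolutions,
\begin{equation}\label{nat}
\UPic(\varphi)\circ\theta_{\sR}=\theta_{\sR'}\circ(\delta^{*},\gamma^{*}).
\end{equation}
Consequently, the maps $\theta_{\sR}^{-1}$ define an isomorphism $\UPic_{G/S}\isoto\pid(G)$ which does not depend on $\sR$ and is functorial in $G$.
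\end{theorem}

\begin{proof}
The scheme $G$ is reduced, and $f\colon G\to S$ has a section and geometrically connected fibers. By Proposition \ref{simply}, we may apply Proposition \ref{push} to the torsor $p\colon H\to G$, and we obtain
\[
\kappa\colon\big(\bg_{m,S}\oplus H^{*}\xrightarrow{\wt}T^{*}\big)\isoto\tau_{\leq1}\RR f_{*}\bg_{m,G}.
\]
By \eqref{wt}, $\wt(a\chi)=(\chi\circ j)^{-1}$. Since a shift changes the sign of the differential, the source of $\kappa$ is exactly $\bg_{m,S}\oplus\pid(\sR)[-1]$. The restriction of $\kappa$ to the first summand is $f^{\natural}$, as one sees on $H^{0}$. By the triangle \eqref{tri}, the restriction of $c_{G}\circ\kappa$ to the second summand is therefore an isomorphism onto $\UPic_{G/S}[-1]$. We define $\theta_{\sR}$ to be its shift by $1$.

A morphism \eqref{mor} satisfies the conditions of Proposition \ref{push}(ii), and $\delta^{*}$ takes characters to characters. Together with \eqref{cnat}, this gives \eqref{nat}. For $\varphi=1_{G}$, formula \eqref{nat} says that the $\theta_{\sR}$ respect the identifications that define $\pid(G)$ in Subsection \ref{defpi}. For general $\varphi$, it is the asserted functoriality.
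\end{proof}

The cohomology sheaves of $\UPic_{G/S}$, which have to be computed beforehand in \cite{ga}, can now be read off.

\begin{corollary}
In the setting of the theorem, let $\mu$ be the kernel of the simply connected central cover of $G^{\der}$. Then $f_{*}\bg_{m,G}/\bg_{m,S}\simeq G^{*}$ and $R^{1}f_{*}\bg_{m,G}\simeq\mu^{*}$.
\end{corollary}

\begin{proof}
These sheaves are the kernel and the cokernel of $H^{*}\to T^{*}$. The kernel is $G^{*}$. The cover in question is $H^{\der}\to G^{\der}$, so $\mu$ is the kernel of $T\to H^{\tor}$. By duality, the cokernel is $\mu^{*}$.
\end{proof}

\subsection{A complement}
A ring is \emph{seminormal} if it is reduced and any two elements $b,c$ with $b^{3}=c^{2}$ are of the form $b=a^{2}$, $c=a^{3}$. We will use two theorems on a commutative ring $B$.
\begin{enumerate}
\item[(S)] If $B$ is reduced and $r\geq1$, then $\Pic B\to\Pic B[x_{1},\dots,x_{r}]$ is bijective if, and only if, $B$ is seminormal (Swan \cite[Theorem 1]{sw}, extending a theorem of Traverso).
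\item[(W)] The group $\Pic B[x]/\Pic B$ is a direct summand of $\Pic B[t^{\pm1}]$, and $H^{1}_{\et}(B[x],\Z)=H^{1}_{\et}(B,\Z)$. If $\Pic B[x_{1},\dots,x_{r}]=0$ for all $r\geq0$, then $\Pic B[t_{1}^{\pm1},\dots,t_{n}^{\pm1}]\simeq H^{1}_{\et}(B,\Z)^{n}$ (Weibel \cite{we}).
\end{enumerate}
Compare Brion \cite{br}, who extends results on linearization of line bundles from normal to seminormal varieties by passing to the \'etale topology.

\begin{proposition}\label{semi}
For a locally noetherian scheme $S$, the following are equivalent:
\begin{enumerate}
\item[(i)] the strict local rings of $S$ are seminormal;
\item[(ii)] the conclusions of Theorem \ref{main} hold over $S$;
\item[(iii)] $\UPic_{\bg_{m,S}/S}\simeq\Z[1]$ in $\dbs$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (i). Then $S$ is reduced, and so is every reductive $S$-group scheme. To obtain (ii) it is therefore enough to prove Proposition \ref{simply} over a noetherian, seminormal, strictly henselian ring $A$. By (S), and by (W) for $B=A[x_{1},\dots,x_{r}]$, we have $\Pic\Omega\simeq H^{1}_{\et}(A,\Z)^{n}=0$. Hence $\Pic\Omega_{\alpha}=0$ as well. By Lemma \ref{chart}, $\Omega$ is schematically dense in $\Omega'$, and $H$ has depth at least $2$ at the points outside $\Omega'$ \cite[6.3.1]{ega}. So sections over $\Omega'$ of line bundles on $H$ extend uniquely to $H$ \cite[5.10.5]{ega}.

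Let $L$ be a line bundle on $H$ and let $\sigma$ generate $L$ on $\Omega$. By Lemma \ref{laurent}, on $\Omega\cap\Omega_{\alpha}$ we have $\sigma=x^{k_{\alpha}}\sigma_{\alpha}$ for some integer $k_{\alpha}$ and some generator $\sigma_{\alpha}$ of $L$ on $\Omega_{\alpha}$. Using \eqref{sc}, choose $\lambda$ with $\langle\lambda,\alpha^{\vee}\rangle=k_{\alpha}$ for all $\alpha$. By \eqref{order}, $e_{\lambda}^{-1}\sigma$ extends to a generator of $L$ on $\Omega'$. This section and its inverse extend to $H$, so $L$ is trivial. Next, a unit $u$ on $H$ restricts to some $ae_{\lambda}$ on $\Omega$, and \eqref{order} forces $\langle\lambda,\alpha^{\vee}\rangle=0$ for all $\alpha$. Thus $u=a\chi$ for a unique character $\chi$ of $H$. This proves (ii).

Assertion (iii) is the case $G=H=\bg_{m,S}$ of (ii). Finally, assume (iii) and let $A$ be a strict local ring of $S$, with residue field $k$. Taking stalks gives $A[t^{\pm1}]^{\times}/A^{\times}\simeq\Z$ and $\Pic A[t^{\pm1}]=0$. The surjection from the first group onto $k[t^{\pm1}]^{\times}/k^{\times}=\Z$ must then be injective. It kills $1+at$ for every nilpotent $a\in A$, so $A$ is reduced. Now $A$ is seminormal by (W) and (S).
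\end{proof}

\end{document}
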